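\documentclass[prd,amsmath,amssymb,secnumarabic,nobibnotes]{revtex4}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title{Gravity with fermions as a minimally coupled SU(2) gauge theory for arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holst gravity with a massless fermion is known to take the form of a background-independent SU(2) gauge theory, up to four-fermion terms, when the nonminimal parameter equals the Immirzi parameter. We remove the restrictions on couplings and masses, and we determine when the four-fermion terms can be eliminated. The local Lorentz frame is left arbitrary. For any number of Weyl fields, any Holst and nonminimal couplings and any real $\beta\neq0$, spinors of complex density weight $(1+i\beta)/2$ are canonical variables which commute with a real SU(2) connection and are minimally coupled to it. Among local canonical transformations this weight is forced, so half-densities never give minimal coupling. With at least two Weyl fields, the super-Hamiltonian can be made both minimally coupled and bilinear in the fermions if and only if the contact interaction is $-\beta^2$ times the Einstein-Cartan one. If minimal coupling is given up, an axial contact interaction can be eliminated if and only if its coefficient is zero or opposite in sign to the Einstein-Cartan one. In particular, no real local variables remove the four-fermion terms of Einstein-Cartan theory.
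\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity \cite{revloop} rests on the description of general relativity by a real SU(2) connection \cite{Ash,Ho96}. One would like fermions to couple to this connection as they do to a Yang-Mills field. They do so for the complex self-dual connection, and in that case the constraints of Einstein-Cartan theory are also bilinear in the spinors \cite{ART}. For the real connection the canonical spinors are taken to be half-densities \cite{Th}, and two further kinds of terms appear in the super-Hamiltonian. One is the product of the axial charge with the trace of the extrinsic curvature \cite{Th,LZ}. The other is quartic in the spinors, and it depends on the Immirzi parameter $\gamma$ and on the nonminimal couplings \cite{PR,mer,BD,Date}.

Cianfrani and Montani \cite{CM}, extending their vacuum analysis \cite{prl}, studied a massless Dirac field with nonminimal parameter $\alpha$ in an arbitrary Lorentz frame. They showed that the boost parameters are nondynamical, and that for $\alpha=\gamma$ the spinor is minimally coupled to a real SU(2) connection. This holds at a single value of $\alpha$, their spinor is a scalar rather than a canonical variable, and a four-fermion term survives. Manifestly Lorentz-invariant formulations with masses and two nonminimal parameters were later given in \cite{RMC}, and an analysis on an extended phase space in \cite{Duque}. The torsion-free theory has a bilinear super-Hamiltonian in tetrad variables \cite{NT,Th26}. To our knowledge, it has not been determined for which theories the two extra kinds of terms can be removed.

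In this work we answer that question. We show that minimal coupling can be achieved in canonical variables for all couplings and masses, provided the spinors are given a complex density weight. We then prove that, at lowest order in a derivative expansion, no other local choice works, and we find necessary and sufficient conditions for removing the four-fermion terms. The idea of compensating a rescaling of the spinors by a shift of the connection along the co-triad comes from \cite{Th,BD}. The form of the minimally coupled terms is the one found in \cite{CM} for $\alpha=\gamma$. The freedom to choose the parameter of the connection independently of the matter couplings was stressed in \cite{Date}.

The paper is arranged as follows. Sections \ref{1} and \ref{2} bring the action to Hamiltonian form. Their content is known, and it is derived here because every coefficient matters later. The new variables are introduced in Sec.~\ref{3}, and the constraints are computed in Sec.~\ref{4}. General local variables are analyzed in Sec.~\ref{5}. This leads to the uniqueness of minimal coupling in Sec.~\ref{6} and to the criterion for the four-fermion terms in Sec.~\ref{7}. Section \ref{8} contains the conclusions.

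We use the signature $(-,+,+,+)$ and units $8\pi G=\hbar=c=1$. The indices $A,B,\ldots$ and $a,b,\ldots$ belong to the four- and three-dimensional tangent spaces, and the latter are contracted with $\delta_{ab}$. Spatial indices are $i,j,\ldots$. We set $\sigma^A=(1,\sigma_a)$ and $\tau_a=-i\sigma_a/2$. Spinors anticommute, conjugation reverses the order of factors, and $\re X=(X+X^\dagger)/2$. Space-time is foliated by oriented spacelike leaves, and boundary terms are dropped.

\section{The action and the contact interaction}\label{1}

Let $\psi$ be a multiplet of $n$ Weyl spinors of the same chirality, and let
\begin{equation}
j^A=\psi^\dagger\sigma^A\psi,\qquad \mathbf{j}^2=j^aj^a,\qquad j\cdot j=\mathbf{j}^2-(j^0)^2 .
\end{equation}
A Dirac field corresponds to $n=2$, and $j^A$ is then its axial current. We collect the real Lorentz connection into the complex one-forms $\omega^a=-\frac12\epsilon_{abc}\omega^{bc}+i\omega^a{}_0$, so that $\nabla\psi=d\psi+\omega^a\tau_a\psi$. In terms of the frame components of $\Omega^a=d\omega^a+\frac12\epsilon_{abc}\omega^b\wedge\omega^c$, define
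\begin{equation}
\mathcal{R}=-\epsilon_{abc}\Omega^c_{ab}-2i\Omega^a_{0a}.
\end{equation}
The real part of $\mathcal R$ is the scalar curvature and its imaginary part is the Holst term. The action is
\begin{equation}
\int d^4x\,|e|\left\{\frac12\re(z\mathcal R)+\re\left[i\psi^\dagger(1-i\hat\alpha)\sigma^A\nabla_A\psi\right]-V_0(\psi)\right\},\qquad z=1+\frac i\gamma .\label{act}
\end{equation}
Here $\hat\alpha$ is any constant Hermitian $n\times n$ matrix. For a Dirac field it includes both the axial and the vector nonminimal couplings. The potential $V_0$ is any real Lorentz-invariant polynomial, so it may contain a cosmological constant, masses and contact interactions.

Write $\omega^a$ as the Levi-Civita connection plus $C^a$. For the Levi-Civita connection the Holst term vanishes and the term in $\hat\alpha$ is a divergence. The part of $\mathcal R$ linear in $C$ is also a divergence. Decompose
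\begin{equation}
C^a_0=f_a,\qquad C^a_b=s_{ab}+\tfrac13\kappa\,\delta_{ab}+\epsilon_{abc}v_c,
\end{equation}
with $s_{ab}$ symmetric and traceless, and set $I^A=\psi^\dagger(1-i\hat\alpha)\sigma^A\psi$. The remaining terms containing $C$ are the real part of
\begin{equation}
z\left(\tfrac12s_{ab}s_{ab}-\tfrac13\kappa^2-v_av_a-2if_av_a\right)+\tfrac12\left(f_aI^a+\kappa I^0-2iv_aI^a\right).
\end{equation}
This expression is holomorphic and has a unique stationary point. There $s_{ab}=0$, $\kappa=3I^0/4z$ and $v_a=-iI^a/4z$, and its value is $-3I\cdot I/16z$. Thus (\ref{act}) is equivalent to the torsion-free Einstein-Weyl action with the potential
\begin{equation}
V=V_0+\frac3{16}\left(j\cdot j-\frac{\ell\cdot\ell}{1+\gamma^2}\right),\qquad \ell^A=\psi^\dagger(1+\gamma\hat\alpha)\sigma^A\psi,\label{V}
\end{equation}
in agreement with \cite{PR,mer,RMC}. When $\hat\alpha$ is a number $\alpha$,
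\begin{equation}
V=V_0+\frac{3g}{16}\,j\cdot j,\qquad g=1-\frac{(1+\alpha\gamma)^2}{1+\gamma^2}.\label{g}
\end{equation}
Einstein-Cartan theory has $g=1$, which corresponds to $\alpha=-1/\gamma$ with our signs. The torsion-free theory has $g=0$. The case $\alpha=\gamma$ of \cite{CM} has $g=-\gamma^2$. From now on $V$ is an arbitrary Lorentz-invariant potential.

\section{Hamiltonian formulation and the boost parameters}\label{2}

At each point there is a unique pure boost, with parameters $\chi_a$, which takes $e_0$ to the unit normal of the leaf. Applying it to the tetrad and to the spinor gives a tetrad adapted to the foliation and the boosted spinor of \cite{CM}. Passing to $\chi_a$ and the boosted fields is an invertible algebraic change of variables, so no gauge is being fixed. By local Lorentz invariance the action does not depend on $\chi_a$, and the conjugate momenta are constrained by
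\begin{equation}
\pi^a=0.\label{pi}
\end{equation}
In what follows $e$ and $\psi$ denote the boosted fields.

Let $h$ be the determinant of the spatial metric, $R$ its scalar curvature, $k_{ab}$ the extrinsic curvature and $\Gamma^a_i$ the spin connection of the triad. We set
\begin{equation}
E^i_a=\sqrt h\,e^i_a,\qquad \xi=h^{1/4}\psi,\qquad D_i=\partial_i+\Gamma^a_i\tau_a,\qquad D_a=e^i_aD_i,\qquad d_t=\partial_t-\mathcal L_{\vec N},
\end{equation}
where $N$ and $N^i$ are the lapse and the shift. The absence of torsion gives $\omega^a_i=\Gamma^a_i+ik_{ab}e^b_i$ and
\begin{equation}
e^i_b\,d_te^a_i=Nk_{ab}+\epsilon_{abc}\rho_c,\qquad \rho_c=N\,\re\,\omega^c_0.\label{vel}
\end{equation}
Since $k_{ab}$ is symmetric, the imaginary part of $\omega^a$ drops out of the spinor term. The Lagrangian density is therefore
\begin{equation}
N\sqrt h\left[\tfrac12(k_{ab}k_{ab}-k_{aa}k_{bb}+R)+\re(i\psi^\dagger\sigma_aD_a\psi)-V\right]+\re(i\xi^\dagger d_t\xi)+\tfrac12\sqrt h\,\rho_aj^a .\label{L}
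\end{equation}

Introduce a new field $K^a_i$ and split it as $K^a_ie^i_b=S_{ab}+\epsilon_{abc}y_c$, with $S_{ab}$ symmetric and $S=S_{aa}$. The Hamiltonian form of (\ref{L}) is
\begin{equation}
-K^a_id_tE^i_a+\re(i\xi^\dagger d_t\xi)-\lambda^aG_a-N\mathcal H,\label{can}
\end{equation}
where
\begin{align}
G_a&=2\sqrt h\left(y_a+\tfrac14j^a\right),\label{G}\\
\mathcal H&=\sqrt h\left[\tfrac12(S_{ab}S_{ab}-S^2-R)-\re(i\psi^\dagger\sigma_aD_a\psi)+V\right].\label{H0}
\end{align}
Indeed, by (\ref{vel}) the first term of (\ref{can}) equals $\sqrt h\,[N(S_{ab}k_{ab}-Sk_{aa})-2y_a\rho_a]$. Eliminating $S_{ab}$, $y_a$ and $\lambda^a$ by their own equations gives $S_{ab}=k_{ab}$ and $y_a=-j^a/4$, and one recovers (\ref{L}). This is the usual first-class system of tetrad gravity with fermions \cite{NT,Th}. We write $\approx$ for equality modulo $G_a$ and its derivatives.

\section{Spinors of complex weight and the Gauss constraints}\label{3}

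We first describe a family of canonical transformations, which will also be needed for the converse results. Let $\mathcal G$ be the group of real-linear maps of the spinor components which commute with SU(2) and preserve the form $\re(i\xi^\dagger\xi')$. It contains the phase and flavor rotations, and also maps which mix $\xi$ with its conjugate. In real components the form is $i$ times the Euclidean product. Hence
\begin{equation}
\Theta\mapsto Q=\re(i\psi^\dagger\Theta\psi)\label{Q}
\end{equation}
is a bijection from the Lie algebra of $\mathcal G$ to the real SU(2)-invariant bilinears.

Take a curve $U(\sqrt h)$ in $\mathcal G$, define $\Theta$ by $U^{-1}\delta U=\Theta\,\delta\ln\sqrt h$, and set
\begin{equation}
\Psi=U\xi,\qquad \tK^a_i=K^a_i+\tfrac12Qe^a_i,\qquad A^a_i=\Gamma^a_i+\beta\tK^a_i.\label{new}
\end{equation}
The real number $\beta\neq0$ need not be related to $\gamma$. We have $\re(i\Psi^\dagger\delta\Psi)=\re(i\xi^\dagger\delta\xi)+Q\,\delta\sqrt h$ and $\delta\sqrt h=\frac12e^a_i\delta E^i_a$. Moreover $E^i_a\delta\Gamma^a_i$ is a divergence, as one sees by varying $de^a+\epsilon_{abc}\Gamma^b\wedge e^c=0$ and taking the wedge product with $e^a$. Therefore, up to exact terms and divergences,
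\begin{equation}
-K^a_i\delta E^i_a+\re(i\xi^\dagger\delta\xi)=\beta^{-1}E^i_a\delta A^a_i+\re(i\Psi^\dagger\delta\Psi).\label{pot}
\end{equation}
The only nonvanishing brackets among $A$, $E$, $\Psi$ and $\Psi^\dagger$ are
\begin{equation}
\{A^a_i(x),E^j_b(x')\}=\beta\,\delta^a_b\delta^j_i\,\delta^3(x-x'),\qquad \{\Psi(x),\Psi^\dagger(x')\}=-i\,\delta^3(x-x').\label{br}
\end{equation}

Let $\DD_i$ be the SU(2) covariant derivative of $A$, with no Christoffel symbols, and let $F^a_{ij}$ be its field strength. The shift in (\ref{new}) leaves $y_a$ unchanged, and $\DD_iE^i_a=2\beta\sqrt h\,y_a$. The constraints (\ref{G}) thus become the SU(2) Gauss constraints
\begin{equation}
G_a=\beta^{-1}\DD_iE^i_a+\tfrac12\Psi^\dagger\sigma_a\Psi .\label{Gauss}
\end{equation}
In terms of $\tS_{ab}=S_{ab}+\frac12Q\delta_{ab}$, Eq.~(\ref{H0}) reads
\begin{equation}
\mathcal H=\sqrt h\left[\tfrac12(\tS_{ab}\tS_{ab}-\tS^2-R)+Q\tS-\tfrac34Q^2-\re(i\psi^\dagger\sigma_aD_a\psi)+V\right].\label{key}
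\end{equation}
Finally, $\sigma_a\sigma_b=\delta_{ab}+i\epsilon_{abc}\sigma_c$ gives the two identities
\begin{align}
\re(i\psi^\dagger\sigma_a\DD_a\psi)&=\re(i\psi^\dagger\sigma_aD_a\psi)+\tfrac12\beta\tS j^0,\label{I1}\\
2\re(\psi^\dagger\sigma_a\DD_a\psi)&=D_aj^a-2\beta y_aj^a,\label{I2}
\end{align}
where $\DD_a=e^i_a\DD_i$ and $\sqrt h\,D_aj^a=\partial_i(E^i_aj^a)$.

The last term of (\ref{I1}) is the origin of the extrinsic curvature coupling in the half-density formulation, which has $Q=0$. Comparison with (\ref{key}) shows that it is cancelled by $Q=-\frac12\beta j^0$, that is, by $\Theta=i\beta/2$. We therefore choose
\begin{equation}
\Psi=(\sqrt h)^{w}\psi,\qquad w=\frac{1+i\beta}2,\qquad A^a_i=\Gamma^a_i+\beta K^a_i-\frac{\beta^2}4j^0e^a_i .\label{choice}
\end{equation}
The spinor $\Psi$ is a density of complex weight $w$. Its transition functions are powers of positive Jacobians, so it is globally defined.

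\section{The super-momentum and the super-Hamiltonian constraints}\label{4}

The shift enters (\ref{can}) only through $d_t$. Since $\mathcal L_{\vec N}\Psi=N^i\partial_i\Psi+w\Psi\,\partial_iN^i$ and $2i\bar w=i+\beta$, an integration by parts turns $\re(i\Psi^\dagger\mathcal L_{\vec N}\Psi)$ into $2N^i\re(i\bar w\Psi^\dagger\partial_i\Psi)$. Using also $\mathcal L_{\vec N}A^a_j=N^iF^a_{ij}+\DD_j(N^iA^a_i)$, we find that $N^i$ multiplies $-(H_i-A^a_iG_a)$, with
\begin{equation}
H_i=\beta^{-1}E^j_aF^a_{ij}+2\re\left(i\bar w\,\Psi^\dagger\DD_i\Psi\right).\label{Hi}
\end{equation}

For the super-Hamiltonian, define
\begin{align}
H^G&=\frac{\epsilon_{abc}E^i_aE^j_bF^c_{ij}}{2\sqrt h}+\frac{1+\beta^2}2\sqrt h\left(\tS_{ab}\tS_{ab}-\tS^2\right),\label{HG}\\
H^F&=-\frac2{\sqrt h}E^i_a\,\re\left(i\bar w\,\Psi^\dagger\sigma_a\DD_i\Psi\right).\label{HF}
\end{align}
Here $\tS_{ab}$ is the symmetric part of $(A-\Gamma)/\beta$, so $H^G$ depends on $A$ and $E$ only. Expanding the field strength around $\Gamma$ gives
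\begin{equation}
\epsilon_{abc}F^c_{ab}=-R-4\beta D_ay_a-\beta^2\left(\tS_{ab}\tS_{ab}-\tS^2-2y_ay_a\right),\label{F}
\end{equation}
and hence
\begin{equation}
H^G=\sqrt h\left[\tfrac12(\tS_{ab}\tS_{ab}-\tS^2-R)-2\beta D_ay_a+\beta^2y_ay_a\right].\label{HG2}
\end{equation}
In $H^F$ the derivative of the factor $(\sqrt h)^w$ does not contribute, because $i\bar ww$ is imaginary. This is why (\ref{HF}), like (\ref{Hi}), is covariant without Christoffel symbols. By (\ref{I1}) and (\ref{I2}),
\begin{equation}
H^F=\sqrt h\left[-\re(i\psi^\dagger\sigma_aD_a\psi)-\tfrac12\beta\tS j^0-\tfrac12\beta D_aj^a+\beta^2y_aj^a\right].\label{HF2}
\end{equation}
Subtracting (\ref{HG2}) and (\ref{HF2}) from (\ref{key}), with $Q=-\frac12\beta j^0$, leaves
\begin{equation}
\mathcal H-H^G-H^F=\sqrt h\left[V-\tfrac3{16}\beta^2(j^0)^2+2\beta D_a(y_a+\tfrac14j^a)-\beta^2y_a(y_a+j^a)\right].
\end{equation}
Now $y_a(y_a+j^a)=(y_a+\frac14j^a)(y_a+\frac34j^a)-\frac3{16}\mathbf j^2$. We obtain the exact identity
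\begin{equation}
\mathcal H=H+\beta\,\partial_i(e^i_aG_a)-\tfrac12\beta^2G_a\left(y_a+\tfrac34j^a\right),\label{id}
\end{equation}
where
\begin{equation}
H=H^G+H^F+\sqrt h\left(V+\frac{3\beta^2}{16}\,j\cdot j\right).\label{H}
\end{equation}
The last two terms of (\ref{id}) are absorbed into the multiplier $\lambda^a$. The new constraints differ from the old ones by a canonical transformation and by multiples of $G_a$, so they are first class.

Therefore, \emph{for every $n$, $\gamma$, $\hat\alpha$ and $V_0$, and every real $\beta\neq0$, the theory in an arbitrary Lorentz frame is described by the canonical brackets (\ref{br}) and the constraints (\ref{pi}), (\ref{Gauss}), (\ref{Hi}) and (\ref{H}). The spinors couple to the connection only through $\DD_i\Psi$, and the terms containing them involve no derivative of the triad. The only nonderivative spinor terms in $H$ are those of $V+\frac3{16}\beta^2j\cdot j$.}

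A mass term becomes $\sqrt h\,\psi^T\epsilon\psi=(\sqrt h)^{-i\beta}\Psi^T\epsilon\Psi$, with $\epsilon=i\sigma_2$, and does not spoil this structure. Yang-Mills fields and scalars can be added too. The internal connection is included in $D$ and $\DD$, the matrix $\hat\alpha$ must commute with the gauge group, and $V$ may depend on the scalars. The usual bosonic terms contain no $K^a_i$, and the phase in (\ref{choice}) commutes with the internal gauge group, so the derivation is unchanged. The result thus covers the classical Standard Model.

Two limits provide checks. First, take $\alpha=\gamma=\beta$ and $V_0=0$, so that the last term of (\ref{H}) vanishes by (\ref{g}). Barbero's constraint \cite{Ash} is (\ref{HG}) with $\tS_{ab}\tS_{ab}$ replaced by $\tS_{ab}\tS_{ab}-2y_ay_a$. Thus $H^G$ exceeds it by
\begin{equation}
(1+\gamma^2)\sqrt h\,y_ay_a\approx\frac{1+\gamma^2}{16}\sqrt h\,\mathbf j^2 .
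\end{equation}
This is the four-fermion term of \cite{CM}, with the same coefficient. It is absorbed by symmetrizing the extrinsic curvature in $H^G$. Second, continue formally to $\beta=i$, reading $\bar w$ as $1-w$. Then $w=0$, the second term of (\ref{HG}) disappears, and the quartic terms cancel for $g=1$. This is the self-dual formulation of Einstein-Cartan theory \cite{ART}.

\section{Analysis of general local variables}\label{5}

We now ask whether other variables could do better. In Secs.~\ref{5}--\ref{7} only gravity and the spinors are present, and $V$ is homogeneous of order four, as in \cite{CM}. The boost parameters have been removed by (\ref{pi}).

Assign degree $0$ to $E$, degree $1/2$ to $\xi$ and $\xi^\dagger$, and degree $1$ to $K$ and to each spatial derivative. Then $G_a$ has degree one, $H_i$ and $\mathcal H$ have degree two, and the Poisson bracket lowers the degree by one. A \emph{local expression} is a polynomial, or a formal series ordered by degree, in $K$, $\xi$, $\xi^\dagger$ and the derivatives of all the fields, with coefficients smooth in $E$. By \emph{local SU(2) variables} we mean an invertible change to local expressions $(A,E',\Psi)$, with $A$ and $E'$ real and even and $\Psi$ odd, such that:
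\begin{itemize}
\item[(i)] the brackets are (\ref{br}) for some real $\beta\neq0$;
\item[(ii)] $A$ transforms as an SU(2) connection and $E'$ as a densitized triad, while $\Psi$ consists of $n$ doublets which are scalars under volume-preserving diffeomorphisms;
\item[(iii)] $E'$ equals $E$ up to terms of positive degree, and $A$ has no term of degree zero.
\end{itemize}
No density weight is prescribed for $\Psi$, and the triad itself may be redefined. Condition (iii) is only a normalization. By covariance, the parts of degree zero of $E'$ and $A$ are constant multiples of $E^i_a$ and $e^a_i$. The first constant can be absorbed into $\beta$. The second is removed by subtracting from $A$ a multiple of the co-triad of $E'$. This shift is canonical, and for constraints polynomial in $A$ it preserves the properties (M) and (B) below.

We also allow the constraints to be recombined. A \emph{super-Hamiltonian} is any real, SU(2)-invariant scalar density of weight one of the form
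\begin{equation}
H'=O\mathcal H+O^iH_i+O^aG_a,
\end{equation}
where the $O$'s are differential operators with local coefficients and the part of $O$ of degree zero does not vanish. In the new variables write $H'=H'_0+H'_f$, with $H'_0$ the value at $\Psi=0$. No condition is placed on $H'_0$. The two properties of interest are:
\begin{itemize}
\item[(M)] \emph{minimal coupling}: $H'_f$ is built from $\Psi$, $\Psi^\dagger$ and their repeated $\DD$-derivatives, with coefficients depending only on $E'$ and on the derivatives of its metric;
\item[(B)] \emph{bilinearity}: $H'_f$ is of order two in the spinors.
\end{itemize}

Let us find the lowest terms of such variables. Covariance holds separately in each degree. The part of $\Psi$ of degree $1/2$ is $U\xi$, with $U$ a real-linear map depending on $E$. Since $SL(3,\mathbb R)$ acts transitively on triads of given determinant, (ii) implies that $U$ depends only on $\sqrt h$ and commutes with SU(2). The spinor brackets in degree zero then give $U\in\mathcal G$.

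The part of $A$ of degree one is $\Gamma$ plus a tensor. This tensor has no term linear in $\partial E$, because $\partial E$ can be set to zero at a point by a choice of coordinates and frame. Its term linear in $K$ is $\beta K$, by the bracket of $A$ with $E'$ in degree zero. Hence it differs from the tensor $\beta\tK$ of (\ref{new}) by a bilinear without derivatives. The bracket of $A$ with $\Psi$ in degree $1/2$ shows that this bilinear commutes with $U\xi$, so it is zero. Thus, \emph{all local SU(2) variables have the form (\ref{new}) at lowest degree.}

Next consider $H'$. No invariant vector can be built from $E$ alone. So $H'$ has no term of degree one, and $H_i$ does not contribute in degree two. Likewise, the part of $O$ of degree zero is a constant, which we set to one. The part of $H'$ of degree two is then equal to $\mathcal H$ modulo the Gauss constraints. It is obtained by inserting (\ref{new}) into the lowest part of $H'$ in the new variables, so it inherits (M) or (B). In the rest of the argument $H'$ denotes this part.

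The Gauss constraints are solved by $y_a=-j^a/4$. After this substitution $E$, $\tS_{ab}$, $\psi$ and their derivatives are independent, so coefficients can be compared. The only scalars of degree two built from $E$ and $\tK$ are $R$, $\tS_{ab}\tS_{ab}$, $\tS^2$, $y_ay_a$ and $D_ay_a$. Setting $\psi=0$ in $H'\approx\mathcal H$ fixes the first three coefficients:
\begin{equation}
H'_0=\sqrt h\left[\tfrac12(\tS_{ab}\tS_{ab}-\tS^2-R)+c_1y_ay_a+c_2D_ay_a\right],\label{free}
\end{equation}
with constants $c_1$ and $c_2$. Subtracting this from (\ref{key}), we find
\begin{equation}
\frac{H'_f}{\sqrt h}\approx Q\tS-\re(i\psi^\dagger\sigma_aD_a\psi)+\frac{c_2}4D_aj^a+V-\frac34Q^2-\frac{c_1}{16}\mathbf j^2.\label{master}
\end{equation}

Equation (\ref{free}) also shows that the other departure from Yang-Mills theory noted in \cite{CM}, the form of the free part, cannot be avoided. If $H'_0$ were built from $F$ and the undifferentiated triad, its part of degree two would be proportional to (\ref{F}). Comparing the coefficients of $R$ and $\tS^2$ would give $\beta^2=-1$.

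\section{Analysis of minimal coupling}\label{6}

Suppose that (M) holds. In degree two, $H'_f$ consists of bilinears with one factor $\DD\Psi$ or its conjugate, bilinears multiplied by a first derivative of the metric, and a quartic term $\sqrt h\,W$ without derivatives. The map $\psi\mapsto\Psi$ commutes with SU(2) and depends only on $h$, so the same description holds in terms of $\psi$.

The terms of the first kind are fixed by the coefficients of $\partial\psi$ and $\partial\psi^\dagger$ in (\ref{master}). Divided by $\sqrt h$, they are
\begin{equation}
-\re(i\psi^\dagger\sigma_a\DD_a\psi)+\frac{c_2}2\re(\psi^\dagger\sigma_a\DD_a\psi)
\approx-\re(i\psi^\dagger\sigma_aD_a\psi)+\frac{c_2}4D_aj^a-\frac\beta2\tS j^0+\frac{\beta c_2}8\mathbf j^2,\label{first}
\end{equation}
where we used (\ref{I1}) and (\ref{I2}). The other two kinds of terms do not contain $\tS$. Comparing (\ref{first}) with (\ref{master}) then gives
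\begin{equation}
Q=-\frac\beta2j^0,\qquad W=V+\frac{3\beta^2}{16}\,j\cdot j+c_3\,\mathbf j^2,\qquad c_3=-\frac{c_1+2\beta c_2+3\beta^2}{16}.\label{W}
\end{equation}
Since (\ref{Q}) is a bijection, $\Theta=i\beta/2$. Hence $U=U_0(\sqrt h)^{i\beta/2}$ with a constant $U_0\in\mathcal G$.

Therefore, \emph{any local SU(2) variables with minimal coupling coincide with (\ref{choice}), up to a constant transformation of the spinors and terms of higher degree. In particular, minimal coupling is impossible with half-densities, or with spinors of any other real weight.}

Suppose now that (B) holds as well, so that $W=0$. In (\ref{W}), $V$ and $j\cdot j$ are Lorentz invariant, while a boost changes $\mathbf j^2$ by a multiple of $j^0j^a$. For $n\geq2$ this product is not zero: its part involving two different flavors has the coefficient matrix $1\otimes\sigma_a+\sigma_a\otimes1$. So $c_3=0$ and $V=-\frac3{16}\beta^2j\cdot j$. Conversely, for this potential (\ref{H}) has both properties.

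Hence, \emph{for $n\geq2$, a minimally coupled super-Hamiltonian without four-fermion terms exists, in local SU(2) variables with parameter $\beta$, if and only if}
\begin{equation}
V=-\frac{3\beta^2}{16}\,j\cdot j .\label{iff}
\end{equation}
The case $n=1$ is exceptional. There every quartic term is a multiple of $\mathbf j^2=-3(j^0)^2$, and $\mathbf j^2\approx16y_ay_a$ can be moved into $H^G$. Both properties can then be achieved for every $V$ and $\beta$.

Let us apply (\ref{iff}) to the action (\ref{act}) with $V_0=0$ and $n\geq2$. By (\ref{V}) the condition is $\ell\cdot\ell=(1+\beta^2)(1+\gamma^2)\,j\cdot j$. Diagonalize $1+\gamma\hat\alpha$, with eigenvalues $m_r$, and let $j_r$ be the current of the $r$-th flavor. The products $j_r\cdot j_s$ with $r\leq s$ are nonzero and have different flavor contents, so they are linearly independent. Thus $m_rm_s=(1+\beta^2)(1+\gamma^2)$ for all $r$ and $s$. This means that $\hat\alpha$ is a number $\alpha$ satisfying
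\begin{equation}
(1+\alpha\gamma)^2=(1+\beta^2)(1+\gamma^2).\label{locus}
\end{equation}
The line $\alpha=\gamma$ of \cite{CM} is thereby replaced by the whole open region $|1+\alpha\gamma|>\sqrt{1+\gamma^2}$, where $\beta$ is determined up to sign. Even if one insists on $\beta=\gamma$, there is a second solution, $\alpha=-\gamma-2/\gamma$.

\section{Analysis of the four-fermion terms}\label{7}

We finally drop (M) and require only (B). In degree two, $H'_f$ is then a sum of bilinears with one derivative or one factor $\tK$. The substitution $y_a=-j^a/4$ can only produce quartic terms which contain a factor $j^a$. Evaluating the quartic part of (\ref{master}) at a fixed triad, we obtain
\begin{equation}
V=\tfrac34Q^2+j^aX_a,\label{crit}
\end{equation}
for a real SU(2)-invariant bilinear $Q$ and real bilinears $X_a$.

Conversely, suppose that (\ref{crit}) holds. By averaging over SU(2) we may take $X_a$ to be a triplet. Let $\Theta$ correspond to $Q$, and use $U=\exp(\Theta\ln\sqrt h)$ in (\ref{new}). By (\ref{key}), the constraint $\mathcal H-2G_aX_a$ is bilinear. So (\ref{crit}) is necessary and sufficient for (B), whatever the value of $\beta$.

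Let us solve this condition for the axial interaction $V=\frac3{16}g\,j\cdot j$, with $n\geq2$. It becomes
\begin{equation}
Q^2+\frac g4(j^0)^2=j^aX'_a\label{ideal}
\end{equation}
for some bilinears $X'_a$. If $g\leq0$, a solution is $Q=\frac12\sqrt{-g}\,j^0$. We show that there is none for $g>0$.

Equation (\ref{ideal}) is an identity in the Grassmann algebra generated by the components of $\psi$ and $\psi^\dagger$. It therefore survives any substitution of these generators by independent odd elements. Take two vectors $u=(x,p)$ and $u'=(x',p')$ in $\mathbb C^n\times\mathbb C^n$, and two doublets $\eta$ and $\zeta$ of anticommuting generators. Substitute
\begin{equation}
\psi_r\to x_r\eta+x'_r\zeta,\qquad \psi^\dagger_r\to p_r\,\eta^T\epsilon+p'_r\,\zeta^T\epsilon .
\end{equation}
The matrices $\epsilon\sigma_a$ are symmetric, so
\begin{equation}
j^a\to(p\cdot x'-p'\cdot x)\,\eta^T\epsilon\sigma_a\zeta .
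\end{equation}
An invariant bilinear is a combination of $\psi_r^\dagger\psi_s$, $\psi_r^T\epsilon\psi_s$ and their conjugates. Hence
\begin{equation}
Q\to Q(u,u)\,\eta^T\epsilon\eta+2Q(u,u')\,\eta^T\epsilon\zeta+Q(u',u')\,\zeta^T\epsilon\zeta,
\end{equation}
where $Q(\cdot,\cdot)$ is a symmetric form on $\mathbb C^{2n}$ which determines $Q$. The form associated with $j^0$ is $q(u,u')=\frac12(p\cdot x'+p'\cdot x)$, and it is nondegenerate. Squaring gives
\begin{equation}
Q^2\to8\left[Q(u,u)Q(u',u')-Q(u,u')^2\right]\eta^1\eta^2\zeta^1\zeta^2 .
\end{equation}
Thus (\ref{ideal}) implies
\begin{equation}
Q(u,u)Q(u',u')-Q(u,u')^2=-\frac g4\left[q(u,u)q(u',u')-q(u,u')^2\right]\qquad\text{whenever }p\cdot x'=p'\cdot x.\label{planes}
\end{equation}

Fix $u$ with $q(u,u)=p\cdot x\neq0$. The admissible $u'$ form the hyperplane which is $q$-orthogonal to $(x,-p)$. This vector has $q$-norm $-p\cdot x\neq0$, so $q$ has rank $2n-1\geq3$ on the hyperplane. If $Q(u,u)$ were zero, (\ref{planes}) would express $q(u',u')$ on the hyperplane as a combination of the squares of two linear forms. Its rank would then be at most two, which is a contradiction.

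Consequently the quadratic polynomial $q(u,u)$ vanishes wherever $Q(u,u)$ does. In particular $Q\neq0$, and by the Nullstellensatz every irreducible factor of $Q(u,u)$ divides $q(u,u)$. The latter is irreducible, since its rank exceeds two. So $Q=\mu j^0$ for a constant $\mu$, and $\mu$ is real because $Q$ is real. The bracket on the right of (\ref{planes}) does not vanish for all admissible pairs, by the same rank argument. Hence $\mu^2=-g/4$, which is impossible for $g>0$.

Therefore, \emph{for $n\geq2$ and $V=\frac3{16}g\,j\cdot j$, the four-fermion terms can be removed from the super-Hamiltonian by real local variables if and only if $g\leq0$.} For the action (\ref{act}) with $\hat\alpha=\alpha$ and $V_0=0$, this condition is $|1+\alpha\gamma|\geq\sqrt{1+\gamma^2}$. It excludes Einstein-Cartan theory, and it excludes the Holst action with $\alpha=0$ for every $\gamma$. The use of a connection plays no role in this statement, because $A\mapsto(A-\Gamma)/\beta$ is a local canonical change of variables which preserves (B).

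\section{Conclusions}\label{8}

We have shown that the SU(2) gauge-theory form of the fermionic constraints, found in \cite{CM} for a massless field with $\alpha=\gamma$, holds in canonical variables for all couplings and masses. It requires spinors of weight $(1+i\beta)/2$, and this weight is forced.

For two or more Weyl fields with an axial contact interaction, the sign of $g$ decides what else can be achieved. If $g<0$, the four-fermion terms can be removed while keeping minimal coupling, and this fixes $\beta^2=-g$. The coupling constant of the SU(2) connection is then determined, up to sign, by the physical contact interaction. If $g=0$, as in the torsion-free theory, one can have minimal coupling or a bilinear super-Hamiltonian, but not both. If $g>0$, as in Einstein-Cartan theory, no real local variables remove the four-fermion terms. The self-dual formulation escapes this obstruction because its canonical transformation is complex.

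The converse results concern the local variables defined in Sec.~\ref{5}. They extend to transformations and constraints which are power series in the masses and the cosmological constant, since one can set these parameters to zero. They do not cover nonlocal transformations, or transformations singular at $K=0$. Removing the quartic terms from the constraint does not remove the contact interaction from the dynamics, so we make no claim about renormalizability.

All our results are classical. The variables (\ref{choice}) remove from the fermionic super-Hamiltonian the extrinsic curvature, which loop quantization has to represent by commutators with the volume \cite{Th}. They do so by means of a chiral rotation, whose quantum implementation remains to be studied.

\end{document}
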